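\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Angular momentum and center of mass at spatial infinity\\ from a single linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Wang, and Yau defined the total angular momentum and center of mass of an isolated system as limits of quasi-local integrals. They proved that the limits are finite on vacuum data of order one, and that $\partial_tJ_i=0$ and $\partial_tC^i=p^i/p^0$ under the Einstein equation. We give a short proof of both theorems. After rescaling, the quasi-local integrals are smooth functionals near the round sphere in Minkowski space. Their first variation is a combination of the classical flux integrals, which the divergence theorem controls. Their second variation involves only leading order data, which do not evolve, so it never has to be computed. The evolution law is obtained for all vacuum data with $g=\delta+O(r^{-1})$ and $k=O(r^{-2})$ and timelike energy-momentum.
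\end{abstract}

\maketitle

\section{Introduction}

An isolated system in special relativity keeps its angular momentum, and its center of mass drifts with velocity $p^i/p^0$. Any definition of these quantities in general relativity has to be tested against the same two laws. Chen, Wang, and Yau \cite{CWY,CWYlong} proposed a definition built on the optimal isometric embeddings of Wang and Yau \cite{WY}. They showed that it is finite on vacuum data of order one, with no parity condition, and that it obeys both laws. A proof meets two obstacles. First, the defining integrals appear to grow linearly with the radius, and their finite part lies at an order where nonlinear terms contribute. Second, the reference surface is known only as the solution of a nonlinear fourth order system. The argument outlined in \cite{CWY} and carried out in \cite{CWYlong}, which is the only earlier one we know, expands the physical and reference geometry in spherical coordinates through subleading order. It analyzes the coefficients by means of the embedding equations, the second variation of area, and a quasi-local conservation law.

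More is known about the flux integrals of Regge--Teitelboim \cite{RT} and Beig--\'O~Murchadha \cite{BO}. Their evolution is classical (see also \cite{Szabados}), finiteness without parity conditions is studied in \cite{Chrusciel,CHWY}, and Michel \cite{Michel} treats them as charges of the linearized constraints, as we shall. The center of mass flux was related to the first moment of mean curvature by Baskaran--Lau--Petrov \cite{BLP}, in the Brown--York setting, and by Huang \cite{Huang}. Nerz \cite{Nerz} and Cederbaum--Sakovich \cite{CS} proved the velocity law for centers defined by foliations. The center in \cite{CS} is the flux plus a quadratic correction that is constant in time (see also \cite{CM}). Chen and Wang \cite{CW} compared the quantities of \cite{CWY} with the fluxes on data with harmonic asymptotics, by explicit calculation.

In this Letter we show that the Chen--Wang--Yau quantities always have the form of a flux plus a stationary quadratic term, and that Taylor's theorem gives this without any second order calculation. Both theorems of \cite{CWY} follow. We take from \cite{CWY,CWYlong} only the definitions, including the family of embeddings on which they are evaluated. The facts we need about the fluxes are proved below.

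\section{Definition of quasi-local and total conserved quantities}

Let $(M,g,k)$ be an initial data set with future unit normal $u$. As in \cite{CWY}, the sign of $k$ is given by $k=-\langle\nabla u,\cdot\rangle$. Let $\Sigma\subset M$ be a 2-sphere with induced metric $\sigma$, outward unit normal $n$, and mean curvature $\hat H>|\tr_\Sigma k|$. The normal frame determined by the mean curvature vector is a boost of $(n,u)$. The norm of that vector and the connection one-form of the frame are
\begin{equation}\label{data}
|H|=\sqrt{\hat H^2-(\tr_\Sigma k)^2},\qquad
\alpha_H=k(n,\cdot)-d\tanh^{-1}\frac{\tr_\Sigma k}{\hat H}.
\end{equation}
They depend on the surface in spacetime and not on the slice through it. Given an embedding $X:\Sigma\to\R^{3,1}$, write $|H_0|$ and $\alpha_{H_0}$ for the same data of its image. Given also a future timelike unit vector $T$, put $\tau=-\langle X,T\rangle$, $D(s)=\sqrt{s^2(1+|\nabla\tau|^2)+(\Delta\tau)^2}$, and
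\begin{equation}\label{rhoj}
\rho=\frac{|H_0|^2-|H|^2}{D(|H_0|)+D(|H|)},\qquad
j=\rho\,d\tau-d\sinh^{-1}\frac{\rho\,\Delta\tau}{|H_0||H|}-\alpha_{H_0}+\alpha_H .
\end{equation}
Here $\nabla$, $\Delta$, and the area element belong to $\sigma$. These are the densities of \cite{CWY}, with the numerator of $\rho$ rationalized.

\textit{Definition 1 \cite{WY,CWY} - The pair $(X,T)$ is optimal if $X$ is isometric and $\dv_\sigma j=0$. For an optimal pair, set}
\[
\Psi^{\alpha\beta}=-\frac1{8\pi}\int_\Sigma X^\alpha\big(\rho\,T^\beta+j(\nabla X^\beta)\big).
\]

The skew part of $\Psi$ is the tensor $\Phi$ of \cite{CWY}. Since $\int_\Sigma j(\nabla(X^\alpha X^\beta))=0$, we have $\Psi^{\alpha\beta}=-Z^\alpha T^\beta-\frac12\Omega^{\alpha\beta}$, where
\begin{equation}\label{ZO}
Z^\alpha=\frac1{8\pi}\int_\Sigma\rho X^\alpha,\qquad
\Omega^{\alpha\beta}=\frac1{8\pi}\int_\Sigma j(X^\alpha\nabla X^\beta-X^\beta\nabla X^\alpha).
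\end{equation}

From now on the data satisfy the vacuum constraints and, in coordinates on an end with $r=|x|$,
\begin{equation}\label{decay}
h:=g-\delta=O(r^{-1}),\qquad k=O(r^{-2}).
\end{equation}
As usual, decay assumptions may be differentiated in space, each derivative gaining a factor $r^{-1}$. The ADM energy-momentum $p^\alpha$ is taken to be future timelike, as the definition of the center of mass presupposes, and $m=\sqrt{-\langle p,p\rangle}$.

The total quantities are evaluated on optimal pairs $(X_r,T_r)$ for the coordinate spheres $\Sigma_r$. The family used in \cite{CWY} comes from \cite{CWYnull} and has an expansion in powers of $r^{-1}$ \cite[\S3]{CWYlong}. We allow any family of optimal pairs with the weaker property that
\begin{equation}\label{family}
X_r(rx)=(0,rx)+\xi_r(x)\quad(x\in S^2),\qquad \|\xi_r\|_{C^4(S^2)}=O(1),\qquad T_r=O(1).
\end{equation}
Translating $X_r$ translates the center of mass, so its velocity has meaning only after an origin is fixed. We fix it by requiring the mean value of $\xi_r$ to tend to a given vector $b$, for instance $b=0$, which is the same on every slice.

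\textit{Definition 2 \cite{CWY} - Let $L$ be a Lorentz transformation with $L_0{}^\beta=\lim T_r^\beta$, and lower indices with the Minkowski metric. The total center of mass and total angular momentum are}
\[
C^i=\frac1m\lim_{r\to\infty}\big(\Psi_r^{i\beta}L_{0\beta}+\Psi_r^{0\beta}L_{i\beta}\big),\qquad
J_i=\lim_{r\to\infty}\epsilon_{ilq}\big(\Psi_r^{l\beta}L_{q\beta}-\Psi_r^{q\beta}L_{l\beta}\big).
\]

Lemma 3 will show that $\lim T_r=p/m$. In \cite{CWY} these contractions are printed with $\Phi$. They must be taken before skew-symmetrization to give the velocity stated there. We shall determine the evolution of the whole tensor $\Psi$, and hence of either version; see the Remark after Theorem 2.

\section{Flux integrals}

In this section all operations are Euclidean. Let $\nu=x/r$ and $Y^{il}=x^i\partial_l-x^l\partial_i$. For a symmetric 2-tensor write $\bar h=h-(\tr h)\delta$. For any symmetric 2-tensors $h$ and $k$, set
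\[
\begin{aligned}
P^0_r(h)&=\frac1{16\pi}\int_{\Sigma_r}(\dv\bar h)(\nu),&
B^i_r(h)&=\frac1{16\pi}\int_{\Sigma_r}\big[x^i(\dv\bar h)(\nu)-\bar h(\partial_i,\nu)\big],\\
P^i_r(k)&=\frac1{8\pi}\int_{\Sigma_r}\bar k(\partial_i,\nu),&
A^{il}_r(k)&=\frac1{8\pi}\int_{\Sigma_r}\bar k(Y^{il},\nu).
\end{aligned}
\]
The integrals in $P^0,B^i,P^i,A^{il}$ are fluxes of vector fields whose divergences are, respectively,
\begin{equation}\label{divs}
\dv\dv\bar h,\qquad x^i\dv\dv\bar h,\qquad(\dv\bar k)(\partial_i),\qquad(\dv\bar k)(Y^{il}).
\end{equation}
We omit the arguments when they are the tensors in \eqref{decay}. By definition, $p^\alpha=\lim P_r^\alpha$.

\textit{Lemma 1 - $P_r^\alpha=p^\alpha+O(r^{-1})$, and $A_r$ and $B_r$ are $O(\log r)$.}

\textit{Proof.} The linear part of the scalar curvature is $\dv\dv\bar h$. The constraints $R(g)=|k|_g^2-(\tr_gk)^2$ and $\dv_g(k-(\tr_gk)g)=0$ therefore give
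\begin{equation}\label{constraints}
\dv\dv\bar h=O(r^{-4}),\qquad \dv\bar k=O(r^{-4}).
\end{equation}
Now integrate \eqref{divs} over the region between two coordinate spheres. \hfill$\square$

\section{Conserved quantities near the round sphere}

Consider triples $w=(h,k,\xi)$, where $h$ and $k$ are symmetric 2-tensors on the shell $1\le|x|\le2$ and $\xi:S^2\to\R^{3,1}$. Give them the norm of $C^2\times C^1\times C^3$. For small $w$, evaluate \eqref{rhoj} and \eqref{ZO} on the unit sphere in the data $(\delta+h,k)$, with $X=(0,x)+\xi$ and any $T$. These formulas make sense even though we impose neither the constraints nor any equation on $X$.

The integrands in \eqref{ZO} are smooth functions of $x$, $T$, and the derivatives of $w$ that occur in its norm. At $w=0$, both $\rho$ and $j$ vanish for every $T$. Taylor's theorem gives
\begin{equation}\label{taylor}
(Z,\Omega)=(Z',\Omega')+Q_T(w)+O(\|w\|^3),
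\end{equation}
uniformly for bounded $T$. A prime denotes the part linear in $w$, and $Q_T$ is a bounded quadratic map that depends continuously on $T$. Nothing more about $Q_T$ will be needed.

In the rest of this section $\nabla$, $\Delta$, $\dv_S$, $\tr_S$, and $\int$ refer to the unit round metric $\tilde\sigma$. Write $T=T^0(1,v)$ and $\xi=(\xi^0,W+fx)$ with $W$ tangent to $S^2$. Let $\omega$ be the part of $h(\nu,\cdot)$ tangent to the coordinate spheres, and let $\mu=(|H_0|-|H|)'$.

\textit{Lemma 2 - We have $\rho'=\mu/T^0$ and}
\begin{align}
\mu&=\tfrac12\big[(\dv\bar h)(\nu)+\tr_Sh+\dv_S\omega\big]-(\Delta+2)f,\label{mu}\\
j'&=k(\nu,\cdot)-\mu\,d(v\cdot x)-\tfrac12d\big[\tr_Sk+\mu\,v\cdot x+(\Delta+2)\xi^0\big].\label{jprime}
\end{align}

\textit{Proof.} The unit normal field of the coordinate spheres has variation $n'=-\frac12(h(\nu,\cdot)+\omega)$. Since $\hat H=\dv_gn$, formula \eqref{data} gives
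\[
|H|'=\tfrac12\partial_\nu\tr h+\dv n'=-\tfrac12\big[(\dv\bar h)(\nu)+\tr_Sh+\dv_S\omega\big],\qquad
\alpha_H'=k(\nu,\cdot)-\tfrac12d\tr_Sk .
\]
For the reference surface, treat the two parts of $\xi$ separately. The spatial part keeps the surface in $\R^3$, where $\alpha_{H_0}=0$, and changes its mean curvature by $-(\Delta+2)f$. For the time part, extend $\xi^0$ to be constant along rays. The surface is then the unit coordinate sphere in the graph of $\xi^0$, whose data are $(\delta,-\partial^2\xi^0)$ to first order. On $S^2$ we have $\partial^2\xi^0(\nu,\cdot)=-d\xi^0$ and $\tr_S\partial^2\xi^0=\Delta\xi^0$. Applying the preceding display to the graph and adding the two parts, we get
\[
|H_0|'=-(\Delta+2)f,\qquad \alpha_{H_0}'=\tfrac12d(\Delta+2)\xi^0 .
\]
This proves \eqref{mu}. At $w=0$ we have $\tau=-T^0v\cdot x$, so $\Delta\tau=-2\tau$ and $1+|\nabla\tau|^2+\tau^2=(T^0)^2$. Hence $D(2)=2T^0$ and $\rho'=\mu/T^0$. Substituting in $j'=\rho'd\tau-\frac14d(\rho'\Delta\tau)-\alpha_{H_0}'+\alpha_H'$ gives \eqref{jprime}. \hfill$\square$

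Integrate \eqref{mu} against $1$ and $x^i$, and \eqref{jprime} against $\nabla x^i$ and $Y^{il}$. Since $\nabla x^i=\partial_i-x^i\nu$, $(\Delta+2)x^i=0$, and $\dv_SY^{il}=0$, integration by parts yields
\begin{align}
\int\mu&=8\pi P_1^0(h)+\frac12\int(\tr_Sh-4f),&
\int j'(\nabla x^i)&=8\pi P_1^i(k)-v^i\int\mu,\label{low}\\
\int x^i\mu&=8\pi B_1^i(h),&
\int j'(Y^{il})&=8\pi A_1^{il}(k)-\int\mu\,(x^iv^l-x^lv^i).\label{high}
\end{align}
Because $\rho$ and $j$ vanish at $w=0$, they are the only factors to be varied in \eqref{ZO}. So \eqref{high} says that
\begin{equation}\label{linear}
(Z^0)'=(\Omega^{0i})'=0,\qquad (Z^i)'=\frac{B^i_1(h)}{T^0},\qquad
(\Omega^{il})'=A_1^{il}(k)-B_1^i(h)v^l+B_1^l(h)v^i .
\end{equation}
The embedding has dropped out of the first variation.

\section{Optimal pairs at spatial infinity}

Return to the vacuum data \eqref{decay} and the family \eqref{family}. Put
\[
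h_r(x)=r\,h(rx),\qquad k_r(x)=r^2k(rx),\qquad w_r=(h_r,k_r,\xi_r),
\]
in Cartesian components. The triples $w_r$ are bounded. Dividing all lengths by $r$ turns $(\Sigma_r,X_r)$ into the configuration $w=w_r/r$ of the last section, and divides $Z$ and $\Omega$ by $r^2$. The fluxes scale as $P^0_r=P^0_1(h_r)$, $P^i_r=P^i_1(k_r)$, $B_r=rB_1(h_r)$, and $A_r=rA_1(k_r)$.

Let $W$, $f$, $\mu$, and $j'$ be formed from $w_r$ and $T_r$. To first order, the two conditions in Definition 1 read
\begin{equation}\label{system}
h_r|_{TS^2}=\mathcal L_W\tilde\sigma+2f\tilde\sigma+O(r^{-1}),\qquad
\int_{S^2} j'(\nabla\phi)=O(r^{-1}),
\end{equation}
where $\phi$ is any fixed smooth function on $S^2$. The next two lemmas are versions of facts from \cite{WYlimit,CWYnull}, and both follow quickly from \eqref{system}.

\textit{Lemma 3 - $T_r=p/m+O(r^{-1})$.}

\textit{Proof.} The integrated trace of the first equation in \eqref{system} is $\int(\tr_Sh_r-4f)=O(r^{-1})$. Take $\phi=x^i$ in the second equation and use \eqref{low}. This gives $P_r^i=v_r^iP_r^0+O(r^{-1})$, where $T_r=T_r^0(1,v_r)$. By Lemma 1, $v_r^i=p^i/p^0+O(r^{-1})$. \hfill$\square$

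Now multiply \eqref{taylor} by $r^2$ and insert \eqref{linear}. By Lemmas 1 and 3, we may replace $T_r$ with $p/m$ at the cost of $o(1)$. With $Q=Q_{p/m}$, the result is
\begin{equation}\label{main}
\begin{aligned}
Z_r^0&=Q^0(w_r)+o(1),& Z_r^i&=\frac m{p^0}B_r^i+Q^i(w_r)+o(1),\\
\Omega_r^{0i}&=Q^{0i}(w_r)+o(1),&\quad \Omega_r^{il}&=A_r^{il}-\frac{B_r^ip^l-B_r^lp^i}{p^0}+Q^{il}(w_r)+o(1).
\end{aligned}
\end{equation}
In particular, $Z_r$ and $\Omega_r$ are $O(\log r)$, and
\begin{equation}\label{psi}
\Psi_r^{\alpha\beta}=-\frac1mZ_r^\alpha p^\beta-\frac12\Omega_r^{\alpha\beta}+o(1).
\end{equation}

It remains to control the argument of $Q$. We first use up the Lorentz freedom in $X_r$. Let $\mathcal K$ be the space of maps $x\mapsto c+\Lambda(0,x)$ on $S^2$, with $c\in\R^{3,1}$ and $\Lambda\in\mathfrak{so}(3,1)$. Let $c_r+\Lambda_r(0,x)$ be the orthogonal projection of $\xi_r$ onto $\mathcal K$ in $L^2(S^2;\R^4)$. Then $c_r\to b$ and $\Lambda_r$ is bounded. Apply $\exp(-\Lambda_r/r)$ to both $X_r$ and $T_r$. The new pair is optimal and satisfies \eqref{family}. The tensor $\Psi_r$ changes by $O(r^{-1}\log r)$, and $\xi_r$ changes by $-\Lambda_r(0,x)+O(r^{-1})$. We may therefore assume from now on that the projection of $\xi_r$ onto $\mathcal K$ tends to the constant $b$.

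\textit{Lemma 4 - Let $w_r$ and $w^*_r$ come from two data sets, possibly equal, with the same $p$ and $b$. If $r,s\to\infty$ along sequences for which $(h_r,k_r)-(h^*_s,k^*_s)\to0$, then $w_r-w^*_s\to0$.}

\textit{Proof.} By \eqref{family} and the Arzel\`a--Ascoli theorem, it suffices to show that every subsequential $C^3$ limit $\zeta=(\zeta^0,W+fx)$ of $\xi_r-\xi^*_s$ is zero. Subtract the two copies of \eqref{system} and pass to the limit, using Lemma 3. The triple $(0,0,\zeta)$ then solves \eqref{system} with $T=p/m$ and no error terms.

The first equation becomes $\mathcal L_W\tilde\sigma=-2f\tilde\sigma$. Thus $W$ is a conformal Killing field of $S^2$, that is, a rotation field plus $\nabla(a\cdot x)$ for some $a\in\R^3$, and $f=a\cdot x$. So $W+fx$ is a rotation field plus the constant $a$, and $\mu=0$ by \eqref{mu}. By \eqref{jprime}, the second equation now says that $(\Delta+2)\zeta^0$ is weakly harmonic, hence constant. Therefore $\zeta^0$ is an affine function of $x$, and $\zeta\in\mathcal K$. Our normalization makes $\zeta$ orthogonal to $\mathcal K$, so $\zeta=0$. \hfill$\square$

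\section{Finiteness on data of order one}

\textit{Definition 3 \cite{CWY} - The data are asymptotically flat of order one if, with coefficients depending only on $x/r$,}
\[
g=\delta+r^{-1}g^{(-1)}+r^{-2}g^{(-2)}+o(r^{-2}),\qquad
k=r^{-2}k^{(-2)}+r^{-3}k^{(-3)}+o(r^{-3}).
\]

\textit{Theorem 1 - On vacuum data of order one, $\Psi_r$ has a finite limit. In particular, $C^i$ and $J_i$ exist and are finite.}

\textit{Proof.} The fluxes are linear in $(h,k)$. By homogeneity, each component of $A_r$ and $B_r$ has the form $c_1r+c_0+o(1)$, and Lemma 1 forces $c_1=0$. Next, $(h_r,k_r)$ converges to $(|x|^{-1}g^{(-1)},|x|^{-2}k^{(-2)})$. By Lemma 4, $w_r$ is Cauchy as $r\to\infty$, so $Q(w_r)$ converges. Every term in \eqref{main} and \eqref{psi} therefore has a finite limit. \hfill$\square$

\section{Evolution by the vacuum Einstein equation}

Let $(g(t),k(t))$ solve the vacuum constraints and the evolution equations
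\begin{equation}\label{einstein}
\begin{split}
\partial_tg&=-2Nk+\mathcal L_\gamma g,\\
\partial_tk&=-\nabla_g^2N+N\big(\mathrm{Ric}(g)+(\tr_gk)k-2k\,g^{-1}k\big)+\mathcal L_\gamma k,
\end{split}
\end{equation}
with lapse $N$ and shift $\gamma$. (The term $\mathcal L_\gamma k$ is not displayed in \cite{CWY}. It will be $O(r^{-4})$ and plays no role.) Solutions are understood to remain asymptotically flat: \eqref{decay} and the bounds on $N$ and $\gamma$ below hold uniformly on compact time intervals. Each slice carries a family \eqref{family}, and we need no regularity of these families in $t$.

\textit{Theorem 2 - Suppose that $N=1+O(r^{-1})$ and $\gamma=O(r^{-1})$. Then $p^\alpha$ is constant, and for each $t$, as $r\to\infty$,}
\begin{equation}\label{law}
\Psi_r^{0\beta}(t)-\Psi_r^{0\beta}(0)\to0,\qquad
\Psi_r^{i\beta}(t)-\Psi_r^{i\beta}(0)\to-t\,\frac{p^ip^\beta}{p^0}.
\end{equation}
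\textit{If the initial data are of order one, or more generally if $C^i$ and $J_i$ exist and are finite at $t=0$, then they are finite for all $t$ and, in a fixed frame $L$,}
\[
\partial_tC^i=\frac{p^i}{p^0},\qquad\partial_tJ_i=0 .
\]

\textit{Proof.} Let $\mathrm{Ric}'$ be the linearization of the Ricci tensor at $\delta$. Equation \eqref{einstein} gives
\begin{equation}\label{linev}
\partial_th=-2k+\mathcal L_\gamma\delta+O(r^{-3}),\qquad
\partial_tk=\mathrm{Ric}'(h)-\partial^2N+O(r^{-4}).
\end{equation}
Thus $\partial_th=O(r^{-2})$ and $\partial_tk=O(r^{-3})$, so $(h_r,k_r)(t)-(h_r,k_r)(0)=O(r^{-1})$. It follows that $p$ is constant, and then from Lemma 4 that
\begin{equation}\label{frozen}
Q(w_r(t))-Q(w_r(0))\to0 .
\end{equation}

We turn to $\partial_tB_r=B_r(\partial_th)$ and $\partial_tA_r=A_r(\partial_tk)$. The error terms in \eqref{linev} contribute $O(r^{-1})$. To handle the others, extend $h$, $N$, and $\gamma$ smoothly to all of $\R^3$ without changing them for large $r$. On $\R^3$ we have the identities
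\[
\dv\dv\overline{\mathcal L_\gamma\delta}=0,\qquad
\dv\overline{\partial^2N}=0,\qquad
\dv\big(\mathrm{Ric}'(h)-\tfrac12(\tr\mathrm{Ric}'(h))\,\delta\big)=0 .
\]
The first two hold because partial derivatives commute, and the third is the linearized Bianchi identity. Multiples of $\delta$ do not contribute to $A_r$, since $Y^{il}\perp\nu$. The divergence theorem on the ball $|x|\le r$ and \eqref{divs} now give
\[
B_r(\mathcal L_\gamma\delta)=0,\qquad A_r(\partial^2N)=0,\qquad A_r(\mathrm{Ric}'(h))=0 .
\]
One term is left. By \eqref{constraints} and Lemma 1,
\[
B_r^i(-2k)=P_r^i-\frac1{8\pi}\int_{\Sigma_r}x^i(\dv\bar k)(\nu)=p^i+O(r^{-1}).
\]
Integrating in time, we find $B_r^i(t)-B_r^i(0)\to tp^i$ and $A_r(t)-A_r(0)\to0$.

Insert these limits and \eqref{frozen} in \eqref{main}. The two terms $tp^ip^l/p^0$ in $\Omega^{il}$ cancel, so
\begin{equation}\label{ZOlaw}
Z_r^0(t)-Z_r^0(0)\to0,\qquad Z_r^i(t)-Z_r^i(0)\to t\,\frac{mp^i}{p^0},\qquad\Omega_r(t)-\Omega_r(0)\to0 .
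\end{equation}
With \eqref{psi}, this proves \eqref{law}. Finally, $p^\beta L_{0\beta}=-m$ and $p^\beta L_{i\beta}=0$. Whenever the limits in Definition 2 exist at $t=0$, we conclude that $C^i(t)=C^i(0)+tp^i/p^0$ and $J_i(t)=J_i(0)$. For data of order one they exist by Theorem 1. \hfill$\square$

\noindent\textit{Remark -} The skew part of \eqref{law} shows that the limit of $\Phi_r$, when it exists, obeys the laws of special relativity: $\partial_t(2\Phi^{0i})=p^i$ and $\partial_t\Phi^{il}=0$. Suppose one contracts $\Phi$ instead of $\Psi$ in Definition 2, with $L$ a pure boost. Then $J_i$ is still conserved, but the velocity of $C^i$ is multiplied by the constant $(p^0/m)^2$. Our reading agrees with the proof in \cite{CWY}, which reduces the theorem to the statements that the first moment of $\rho/8\pi$ grows at the rate $mp^i/p^0$ and that the rotational moments of $j$ are constant. These are contained in \eqref{ZOlaw}.

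\section{Further properties of the total conserved quantities}

1. By \eqref{main}, the Chen--Wang--Yau quantities of vacuum data of order one differ from an explicit combination of the ADM angular momentum and the Beig--\'O~Murchadha integral by a quadratic term. By Lemma 4, this term depends only on $g^{(-1)}$, $k^{(-2)}$, and the origin $b$.

2. All families of optimal pairs that satisfy \eqref{family} and have the same origin give the same limits. This follows from \eqref{main} and Lemma 4 applied to two families on one data set.

3. The evolution law \eqref{law} holds even if the limits in Definition 2 fail to exist. Any divergent or oscillating part of $\Psi_r$ is the same on all slices.

\end{document}
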